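# On the Secret-Key Rate of Laser-Based Quantum Key Distribution in Lossy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pure-loss optical channel of transmissivity $\eta$ has secret-key capacity $-\ln(1-\eta)\approx\eta$ nats per mode. The standard protocols based on laser light reach at most about $\eta/2$. We prove that this factor of two cannot be recovered by better modulation, better local detectors or better classical post-processing. Two scenarios are considered: i) modulation and public discussion are fully adaptive, and the receiver combines passive optics with arbitrary measurements on $k$ modes at a time; ii) blocks of $k$ pulses are modulated independently, and the receiver makes an arbitrary joint measurement before the discussion. In both, the optimal rate is $(1/2+o(1))\eta$ whenever $k\eta\to0$. For receivers built from passive optics, photon counters and homodyne detectors, the rate is at most $\eta/(2(1-\eta))$ at every loss. For Gaussian modulation we find the exact optimum at every loss and power, and show that heterodyne detection attains it among all joint measurements.

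## I. Introduction

Most quantum key distribution (QKD) systems transmit modulated laser pulses, that is, coherent states. Examples include decoy-state BB84 [1], differential-phase-shift QKD [2] and the Gaussian-modulated protocols [3], [4]. Their key rates fall in proportion to the channel transmissivity, and much effort goes into improving the constant of proportionality. It is therefore important to know how large this constant can be.

### A. Background and Previous Work

Takeoka, Guha and Wilde [5] showed that the linear decay is unavoidable without repeaters. Pirandola, Laurenza, Ottaviani and Banchi [6] then identified the capacity of the pure-loss channel as $-\ln(1-\eta)$, now called the PLOB bound. The energy-constrained capacity was determined recently in [7], [8]. These converses allow arbitrary quantum transmitters, and the PLOB bound can be approached with squeezed light and homodyne detection [9].

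For coherent states, the benchmark is Gaussian modulation with heterodyne detection and reverse reconciliation [4]. At high loss it gives one half of the PLOB bound [6], [10]. Other designs have been explored. In particular, Notarnicola, Jarzyna, Olivares and Banaszek [11] found non-Gaussian receivers that outperform heterodyne detection for a four-point constellation on the pure-loss channel. They left open the general comparison between Gaussian and non-Gaussian measurements.

To our knowledge, no converse below the PLOB bound has been available once modulation, detection and two-way post-processing are all free. This is so even for receivers made only of beam splitters, local oscillators and photon counters. The best high-loss constant for such systems was known only to lie between $1/2$ and $1$.

### B. Our Approach and Contributions

We show that the constant is $1/2$. The key created by a measurement is bounded by how badly the eavesdropper predicts the probabilities of its outcomes. At high loss, each outcome amplitude is nearly affine over her range of uncertainty. She can then convert the prediction problem into the estimation of a Poisson mean, for which the worst-case Kullback–Leibler risk can be held to $1/2$. We apply this argument in two scenarios.

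- **Adaptive detection.** We allow arbitrary correlations between pulses, optical storage, feedforward, postselection and public discussion at any time. For linear-optical receivers we determine the optimal rate within a factor $1+O(\eta)$. At 20 dB of loss, our bounds differ by less than $0.34\%$. Arbitrary measurements on $o(1/\eta)$ modes at a time give the same leading term.
- **Joint detection.** We allow an arbitrary measurement on all received modes, with independently modulated blocks of $o(1/\eta)$ pulses. The optimal rate is again $(1/2+o(1))\eta$. For Gaussian modulation, a sharp entropy inequality gives the exact optimum for every $\eta$ and every power.

Several ingredients come from earlier work. Bounding key by conditional mutual information is due to Maurer [12] and Ahlswede and Csiszár [13]; see [14] for a quantum eavesdropper. Our Poisson estimator is the limiting form of the binomial rule of Braess and Sauer [15], and we include a direct proof of its risk bound. The entropy inequality uses the method of integrating a Fisher-information bound, as in [16], and the large-amplitude limit of the entropy, as in [17]. The bound on the Fisher information of a measurement is that of Yuen and Lax [18].

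## II. System Model and Performance Metric

Alice sends coherent states $|\alpha_1\rangle,\dots,|\alpha_n\rangle$. Bob receives $|\sqrt\eta\,\alpha_j\rangle$, where $0<\eta<1$. Eve keeps $|\sqrt{1-\eta}\,\alpha_j\rangle$ in a quantum memory $E$. The mean energy is finite but otherwise unrestricted. We write

$$t=\frac{\eta}{1-\eta}$$

for the ratio of Bob's power to Eve's.

Information is measured in nats, and $H$ denotes Shannon or von Neumann entropy. For $z\in\mathbb C^k$ we use $|z\rangle=e^{-\|z\|^2/2}e^{z\cdot a^\dagger}|0\rangle$. Heterodyne detection of $|z\rangle$ returns $z$ plus $\mathcal{CN}(0,I)$ noise. The letter $C$ denotes an absolute constant, which may change between occurrences.

Alice and Bob have private randomness and an authenticated two-way public channel. Their classical records are $A$ and $B$, and both contain the public transcript $T$. A protocol has finitely many steps. Bob's record and the transcript are digital, with arbitrarily high resolution.

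### A. Adaptive Detection

In the adaptive detection (AD) scheme of order $k$, the following operations may be repeated in any order.

1. Alice sends a pulse whose amplitude is any function of $A$.
2. Bob appends modes in coherent states, and applies displacements and a passive linear-optical unitary to all the modes he holds. These choices may depend on $B$.
3. Bob measures at most $k$ modes with any positive operator-valued measure (POVM), chosen according to $B$. The measured modes are consumed. The others may be stored indefinitely.
4. Either party generates randomness, computes, or sends a public message.

The linear-optical (LO) scheme is the special case in which each measurement is photon counting or homodyne detection of one mode. It includes heterodyne detection, click detectors, delay interferometers and displacement receivers with feedback. In particular, it includes the protocols of [1]–[4].

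### B. Joint Detection

In the joint detection (JD) scheme of order $k$, the amplitudes form mutually independent blocks of at most $k$ pulses. Each block may have any distribution. Bob applies an arbitrary POVM to all $n$ modes. Unlimited two-way discussion follows the measurement.

### C. Secret-Key Rate

A protocol outputs keys $K_A,K_B$ of length $\ell$. Their joint state with $ET$ must be within trace distance $\delta$ of a common uniform key independent of $ET$. A rate is achievable if it is the limit of $\ell/n$ along protocols with $n\to\infty$ and $\delta\to0$. We denote the suprema of achievable rates by $K_{\rm LO}$, $K_{{\rm AD},k}$ and $K_{{\rm JD},k}$.

The continuity bound of [19] gives $H(K_B|ET)\ge(1-2\delta)\ell-2\ln2$. Fano's inequality gives $H(K_B|K_A)\le\delta\ell+\ln2$. By data processing, the final records therefore satisfy

$$(1-3\delta)\ell-3\le I(K_A;K_B|ET)\le I(A;B|ET). \tag{1}$$

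For the lower bounds, define the increasing concave function

$$\psi(x)=\int_0^1\ln(1+\theta x)\,d\theta=\Big(1+\frac1x\Big)\ln(1+x)-1 .$$

A thermal state with mean photon number $N$ has entropy

$$g(N)=(N+1)\ln(N+1)-N\ln N=1+\ln N+\psi(1/N). \tag{2}$$

Suppose that the amplitudes are independent $\mathcal{CN}(0,N_S)$ variables, and put $N=(1-\eta)N_S$. If $Y$ is Bob's heterodyne outcome, reverse reconciliation achieves the Devetak–Winter rate $I(\alpha;Y)-I(Y;E)$ [20], [6]. This equals

$$\ln(1+tN)-g(N)+g\Big(\frac N{1+tN}\Big)=\psi\Big(\frac1N+t\Big)-\psi\Big(\frac1N\Big). \tag{3}$$

Fine digitization of $Y$ approaches this value. Letting $N_S\to\infty$ gives the known rate

$$\psi(t)=-\frac{\ln(1-\eta)}{\eta}-1\ \ge\ \frac t2-\frac{t^2}6, \tag{4}$$

which is available in each of the LO, AD and JD schemes.

## III. Key Rate with Adaptive Detection

We first bound the secret correlation produced by one measurement. We then add these bounds along a protocol.

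### A. Contribution of a Single Measurement

Let $X$ be a classical random variable and let $z=z(X)\in\mathbb C^k$. Eve holds $|z\rangle$ and Bob holds $|\Lambda z\rangle$, where

$$\Lambda={\rm diag}(\sqrt{\tau_1},\dots,\sqrt{\tau_k}),\qquad \tau=\tau_1+\dots+\tau_k .$$

The next result is proved in Appendix C, using two scalar inequalities from Appendices A and B.

**Proposition 1.** For every distribution of $X$ and every POVM on Bob's modes with finite-valued outcome $Y$,

$$I(X;Y|E)\le\frac\tau2+C\tau^{6/5}. \tag{5}$$

If $k=1$ and the measurement is a displacement followed by photon counting or homodyne detection, then

$$I(X;Y|E)\le\frac\tau2 . \tag{6}$$

Both bounds hold for every prior, and $C$ depends neither on $k$ nor on the energy. They therefore remain valid after conditioning on any history of measurements and messages.

### B. Optimal Rate and Analysis

Passive optics can redistribute Bob's signal among measurements. However, the sum of their parameters $\tau$ never exceeds $nt$. Appendix D uses this fact to obtain the following result.

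**Proposition 2.** For every $0<\eta<1$ and $k\ge1$,

$$-\frac{\ln(1-\eta)}\eta-1\ \le\ K_{\rm LO}\ \le\ \frac{\eta}{2(1-\eta)}, \tag{7}$$

$$\psi(t)\ \le\ K_{{\rm AD},k}\ \le\ \frac t2+Ct\,(kt)^{1/5}. \tag{8}$$

In particular, $K_{\rm LO}=\eta/2+O(\eta^2)$, and $K_{{\rm AD},k}/\eta\to1/2$ whenever $k\eta\to0$.

Proposition 2 has the following consequences.

- At $\eta=0.01$, (7) gives $0.005033\le K_{\rm LO}\le0.005051$, whereas the PLOB bound is $0.01005$. The upper bound in (7) is below the PLOB bound for all $\eta\le0.71$.
- Squeezed light with homodyne detection approaches the PLOB bound. Hence, with LO receivers, nonclassical light has a high-loss advantage of exactly two over the best use of laser light.
- The upper bounds also cover mixtures of coherent states, such as thermal or phase-randomized light, since we may tell Alice the amplitude that was emitted. They apply to QKD secure against general attacks, since collecting the lost light is one such attack.
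- Consider a twin-field protocol [21] in which both users send coherent states to an LO relay, over links of transmissivities $\eta_1\le\eta_2$. Merge the relay with the second user, whose pulses become the ancillary modes of operation 2. Withholding the second link's lost light from Eve preserves security. Thus (7) bounds the rate by $\eta_1/(2(1-\eta_1))$. At high loss this is half of the single-repeater capacity $-\ln(1-\eta_1)$ [22].

## IV. Key Rate with Joint Detection

We now let Bob measure all modes together. We treat general modulation first, and then solve the Gaussian case exactly.

### A. Arbitrary Modulation

Independence of the blocks reduces a joint measurement to measurements on single blocks. The reduction is given in Appendix E.

**Proposition 3.** For every $0<\eta<1$ and $k\ge1$,

$$\psi(t)\ \le\ K_{{\rm JD},k}\ \le\ \frac t2+Ct\,(kt)^{1/5}. \tag{9}$$

In particular, $K_{{\rm JD},k}/\eta\to1/2$ whenever $k\eta\to0$.

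Thus no independently modulated constellation, combined with any receiver in this scheme, improves the leading term of (4).

### B. Gaussian Modulation

For Gaussian modulation we can remove the error term. Let $p$ be a probability density on $\mathbb C$ with respect to $d^2z/\pi$, the measure used in all integrals over $\mathbb C$ below. Define

$$\rho_p=\int p(z)|z\rangle\langle z|,\qquad h(p)=-\int p\ln p,\qquad J(p)=\int\frac{|\partial_{\bar z}p|^2}{p}.$$

Call $p$ *regular* if it is continuously differentiable and, for some centered circular Gaussian density $p_0$ and some $c_1,c_2>0$,

$$c_1p_0\le p\le c_2p_0,\qquad|\nabla p(z)|\le c_2(1+|z|)p_0(z).$$

Appendix F proves that every regular density satisfies

$$H(\rho_p)\le h(p)+\psi(J(p)). \tag{10}$$

The $\mathcal{CN}(0,N)$ density has $h=1+\ln N$ and $J=1/N$, so by (2) it attains equality. Appendix G deduces the exact key rate from (10).

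**Proposition 4.** Fix $0<\eta<1$ and $N_S>0$, and let the amplitudes be independent $\mathcal{CN}(0,N_S)$ variables. The optimal rate in the JD scheme is

$$K_{\rm G}=\psi\Big(\frac{1+\eta N_S}{(1-\eta)N_S}\Big)-\psi\Big(\frac1{(1-\eta)N_S}\Big). \tag{11}$$

It is achieved by pulse-by-pulse heterodyne detection and one-way reverse reconciliation.

We draw two conclusions for the pure-loss channel.

- With Gaussian modulation, non-Gaussian detection, joint detection and two-way post-processing give no gain in the JD scheme, at any loss or power.
- For a fixed non-Gaussian constellation, a better receiver can help, as found in [11]. By Proposition 3, such gains cannot take the high-loss constant beyond the Gaussian value $1/2$.

## V. Conclusion

We determined the optimal high-loss key rate of coherent-state QKD with adaptive few-mode detection, and with joint detection of independently modulated short blocks. In both cases it is half of the PLOB bound. For linear-optical receivers the converse is explicit at every loss, and for Gaussian modulation in the JD scheme the optimal rate is exact.

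With unrestricted modulation, our bounds do not give the exact rate at a fixed $\eta$. We also make no claim about protocols outside the AD and JD schemes, or about the optimal constant when $k$ is of order $1/\eta$ or larger.

## Appendix

For $x,f\ge0$ we write

$$d(x,f)=x\ln\frac xf-x+f\ \ge0,$$

with $d(0,f)=f$ and $d(x,0)=\infty$ for $x>0$. This function is homogeneous of degree one.

### A. Risk of the Poisson Estimator

Let $f_0=1/2$, $f_1=2$, and $f_m=m+3/4$ for $m\ge2$. These are the offsets used in [15]. We show that if $m$ is Poisson with mean $\lambda\ge0$, then

$$\mathbb E\,d(\lambda,f_m)\le\frac12,\qquad\mathbb Ef_m\le\lambda+1. \tag{12}$$

The second inequality follows from $f_m\le m+1$. The first is an equality at $\lambda=0$. For $\lambda>0$, put $Q=(\frac12-\mathbb E\,d(\lambda,f_m))/\lambda$. Separating the terms $m=0,1$ gives

$$Q=\mathbb E\ln\frac{m+3/4}{\lambda}-\frac{1-e^{-\lambda}}{4\lambda}+e^{-\lambda}\Big(\lambda\ln\frac87-\ln\frac32-\frac14\Big).$$

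Frullani's formula and the Poisson generating function give

$$\mathbb E\ln\frac{m+3/4}\lambda=\int_0^\infty\Big(e^{-\lambda x}-e^{-3x/4}e^{-\lambda(1-e^{-x})}\Big)\frac{dx}x .$$

Cut off the integral near zero, substitute $u=1-e^{-x}$ in its second term, and remove the cutoff. With $E_1(\lambda)=\int_1^\infty e^{-\lambda u}du/u$, the result is

$$\mathbb E\ln\frac{m+3/4}\lambda=E_1(\lambda)+\int_0^1e^{-\lambda u}\Big(b(u)+\frac14\Big)du, \tag{13}$$

where $b(u)=1/u-1/4-e^{x/4}/x$ and $x=-\ln(1-u)$. The function $b$ is integrable on $(0,1)$. Hence

$$e^\lambda Q=e^\lambda E_1(\lambda)+\int_0^1e^{\lambda(1-u)}b(u)\,du+\lambda\ln\frac87-\ln\frac32-\frac14 . \tag{14}$$

We first bound the integral. We have

$$4uxe^x\,b(u)=x(3e^x+1)-4e^{5x/4}+4e^{x/4}=\sum_{j\ge3}\big[3j-4(5/4)^j+4(1/4)^j\big]\frac{x^j}{j!}.$$

The bracket is positive for $3\le j\le8$ and negative for $j\ge9$. After division by $x^{17/2}$, the series is strictly decreasing in $x$. So $b$ changes sign once, from positive to negative, at some $u_0\in(0,1)$.

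Let $\lambda\to0$ in (13), using $E_1(\lambda)+\ln\lambda\to-\gamma$, where $\gamma$ is Euler's constant. This gives $\int_0^1b=\gamma+\ln\frac34-\frac14>0.039$. Therefore

$$\int_0^1e^{\lambda(1-u)}b(u)\,du\ge e^{\lambda(1-u_0)}\int_0^1b(u)\,du>0.039 .$$

Next, $e^\lambda E_1(\lambda)=\mathbb E(\lambda+V)^{-1}$ for a unit exponential variable $V$. Apply $1/y\ge2r-yr^2$ with $y=\lambda+V$ and $r=(6-V)/14$. This yields

$$e^\lambda E_1(\lambda)\ge\frac{61-13\lambda}{98}.$$

Finally, $13/98<0.133<\ln(8/7)$ and $61/98+0.039>0.66>\ln(3/2)+1/4$. Thus (14) is positive, which proves (12).

### B. Stability of the Loss Function

We show that for $L,R\in\mathbb C$, $F,G\ge0$ and $0<\epsilon\le1$,

$$d(|L+R|^2,F+G)\le(1+C\epsilon)\,d(|L|^2,F)+\frac C{\epsilon^2}\big[d(|R|^2,G)+G\big]. \tag{15}$$

The case $G=0$ is immediate, so assume $G>0$. For nonnegative arguments, put $\chi(\xi)=d(\xi^2,1)$ and $\omega(r)=r^2\ln(e+r)$. Then

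$$\omega(|\xi-1|)\le C\chi(\xi),\qquad\omega(r)\le C(\chi(r)+1). \tag{16}$$

Indeed, $\chi(\xi)/\omega(|\xi-1|)$ is positive and continuous away from $\xi=1$, and tends to $2$ at both $1$ and $\infty$. The second bound follows from continuity and the same limit at infinity. We also have

$$|\chi'(\xi)|=4\xi|\ln\xi|\le8|\xi-1|\ln(e+|\xi-1|).$$

Suppose that $\xi,\xi'\ge0$ and $|\xi'-\xi|\le r$, and write $v=|\xi-1|$. Then

$$\chi(\xi')-\chi(\xi)\le8r(v+r)\ln(e+v+r).$$

We use $\ln(e+cy)\le c\ln(e+y)$ for $c\ge1$. If $r\le\epsilon v$, the right side is at most $32\epsilon\,\omega(v)$. Otherwise $v+r\le2r/\epsilon$, and it is at most $32\epsilon^{-2}\omega(r)$. By (16), in either case,

$$\chi(\xi')\le(1+C\epsilon)\chi(\xi)+32\epsilon^{-2}\omega(r).$$

Take $(\xi',\xi,r)=(|L+R|,|L|,|R|)/\sqrt{F+G}$ and multiply by $F+G$. Inequality (15) follows from

$$d(|L|^2,F+G)\le d(|L|^2,F)+G$$

and

$$(F+G)\,\omega(r)\le G\,\omega(|R|/\sqrt G)\le C\big[d(|R|^2,G)+G\big].$$

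### C. Proposition 1

We reduce the claim to a prediction problem for each outcome, and then construct Eve's predictors. We may assume $\tau>0$.

*1) Reduction to prediction.* For an operator $0\le M\le I$ on Bob's modes, put

$$q_M=\langle\Lambda z|M|\Lambda z\rangle,\qquad\rho=\mathbb E|z\rangle\langle z|,\qquad\rho_M=\mathbb E\,q_M|z\rangle\langle z|,$$

$$\Delta(M)=\mathbb E[q_M\ln q_M]-D(\rho_M\|\rho).$$

Here $D(\sigma\|\rho)={\rm Tr}\,\sigma(\ln\sigma-\ln\rho)$. For the POVM $\{M_y\}$ we have $H(Y|E)=-\sum_yD(\rho_{M_y}\|\rho)$. Since $Y$ and $E$ are independent given $X$,

$$I(X;Y|E)=H(Y|E)-H(Y|X)=\sum_y\Delta(M_y).$$

Let $F\ge0$ be the result of any measurement on $E$. Data processing and the inequality $r\ln r\ge r\ln F-F+r$ give

$$D(\rho_M\|\rho)\ge\mathbb E[q_M\ln F-F+q_M].$$

Hence

$$\Delta(M)\le\mathbb E\,d(q_M,F). \tag{17}$$

This bound applies to each $M$ separately. The measurements on $E$ used for different outcomes need not be compatible.

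Write each $M_y$ as a countable sum of rank-one positive operators. Splitting off finitely many of them refines $Y$ and cannot decrease $I(X;Y|E)$. A remainder of probability $m$ contributes at most $-m\ln m$, by (17) with the constant $F=m$. This tends to zero as more terms are split off. It therefore suffices to bound

$$\sum_\phi\mathbb E\,d(q_\phi,F_\phi),\qquad q_\phi=|\langle\phi|\Lambda z\rangle|^2,$$

for any countable resolution $\sum_\phi|\phi\rangle\langle\phi|=I$, with predictors $F_\phi$ of our choice.

We will use the following fact. If $R$ is entire and $\zeta$ is a circular Gaussian vector, then

$$\mathbb E\ln|R(w+\zeta)|^2\ge\ln|R(w)|^2 \tag{18}$$

whenever the positive part on the left is integrable. This follows from subharmonicity by averaging over the common phase of $\zeta$.

*2) The case $\tau\ge1/32$.* Eve heterodynes, obtains $z+\zeta$, and uses $F_\phi=q_\phi(z+\zeta)$. The function $q_\phi(z)$ is $e^{-\|\Lambda z\|^2}$ times the squared modulus of an entire function. Thus (18) gives $\mathbb E_\zeta\ln F_\phi\ge\ln q_\phi(z)-\tau$. Since $\sum_\phi F_\phi=\sum_\phi q_\phi=1$, we obtain

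$$I(X;Y|E)\le\tau\le\tau/2+\tau^{6/5}.$$

*3) Localization for $\tau<1/32$.* Put $\epsilon=\tau^{1/5}/4$. Then $\epsilon\le1/8$ and $2\tau/\epsilon\le1/2$. Eve splits her light into power fractions $\epsilon$, $\epsilon$ and $1-2\epsilon$. Heterodyning the first two parts and rescaling gives

$$\hat z=z-w\qquad\text{and}\qquad z+\zeta,$$

where $w$ and $\zeta$ are independent $\mathcal{CN}(0,I/\epsilon)$ vectors, independent of $X$. She thus knows $\hat z$ and $w+\zeta$. She displaces the third part to $|\sqrt{1-2\epsilon}\,w\rangle$.

Let $\phi'$ be the vector $\phi$ displaced by $-\Lambda\hat z$. Separate the affine part of the entire function

$$\langle\phi'|e^{(\Lambda v)\cdot a^\dagger}|0\rangle=L_\phi(v)+R_\phi(v),\qquad L_\phi(v)=c_\phi+u_\phi\cdot v,$$

so that $R_\phi$ contains the terms of degree at least two. These functions depend on $\hat z$ and are known to Eve. With $s=\|\Lambda w\|^2$,

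$$q_\phi=e^{-s}|L_\phi(w)+R_\phi(w)|^2 .$$

The vectors $\phi'$ resolve the identity. So, for every $\hat z$ and $v$,

$$\sum_\phi\|u_\phi\|^2=\tau,\qquad\sum_\phi|L_\phi(v)|^2=1+\|\Lambda v\|^2,\qquad\sum_\phi|R_\phi(v)|^2=e^{\|\Lambda v\|^2}-1-\|\Lambda v\|^2. \tag{19}$$

*4) The predictors.* Put $\kappa_\phi=\|u_\phi\|^2/(1-2\epsilon)$. If $\kappa_\phi=0$, set $F_\phi=|c_\phi|^2$. Otherwise, a passive unitary and a displacement on Eve's third part produce a mode of amplitude $L_\phi(w)/\sqrt{\kappa_\phi}$. She counts $m$ photons in this mode and sets $F_\phi=\kappa_\phi f_m$. Conditionally on $(X,w)$, (12) gives

$$\mathbb E\,d(|L_\phi(w)|^2,F_\phi)\le\frac{\kappa_\phi}2,\qquad\mathbb EF_\phi\le|L_\phi(w)|^2+\kappa_\phi . \tag{20}$$

For the nonlinear part she uses $G_\phi=|R_\phi(w+\zeta)|^2$. Since $w+\zeta\sim\mathcal{CN}(0,2I/\epsilon)$, (19) gives

$$\mathbb E\sum_\phi G_\phi=\prod_i\frac1{1-2\tau_i/\epsilon}-1-\frac{2\tau}\epsilon\le\frac{(2\tau/\epsilon)^2}{1-2\tau/\epsilon}\le\frac{8\tau^2}{\epsilon^2}. \tag{21}$$

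Applying (18) conditionally on $(X,w)$ gives

$$\mathbb E\,d(|R_\phi(w)|^2,G_\phi)\le\mathbb EG_\phi . \tag{22}$$

Eve's predictor for $q_\phi$ is $F_\phi+G_\phi$. The identity

$$d(e^{-s}x,f)=e^{-s}d(x,f)-se^{-s}x+(1-e^{-s})f$$

implies

$$d(q_\phi,F_\phi+G_\phi)\le d\big(|L_\phi(w)+R_\phi(w)|^2,F_\phi+G_\phi\big)+s(F_\phi-q_\phi)+G_\phi .$$

Apply (15), sum over $\phi$, and use (19)–(22) and $\sum_\phi q_\phi=1$. We obtain

$$I(X;Y|E)\le\frac{(1+C\epsilon)\tau}{2(1-2\epsilon)}+\frac{C\tau^2}{\epsilon^4}+\mathbb E[s(s+2\tau)].$$

Here $\mathbb Es=\tau/\epsilon$ and $\mathbb Es^2\le2\tau^2/\epsilon^2$. The right side is therefore at most $\tau/2+C(\epsilon\tau+\epsilon^{-4}\tau^2)$. Our choice of $\epsilon$ proves (5).

*5) Counting and homodyne detection.* Split Bob's displaced mode into $r$ equal parts and apply the same detector to each. The sum of the counts, or the sum of the quadratures divided by $\sqrt r$, has the law of the original reading given $X$. We may thus regard $Y$ as a function of the $r$ readings.

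Let $Y_1,\dots,Y_r$ be finite quantizations of these readings. Given $Y_{<j}$, the $j$th measurement is an instance of (5) with parameter $\tau/r$ and a new prior. The chain rule gives

$$I(X;Y|E)\le\frac\tau2+C\tau^{6/5}r^{-1/5}+H(Y|Y_1,\dots,Y_r).$$

Since $Y$ is finite-valued, the last term vanishes as the quantizations are refined. Letting $r\to\infty$ proves (6). ∎

### D. Proposition 2

The lower bounds are (4). For the upper bounds we follow $\Phi=I(A;B|ET)$, which is initially zero.

Generating private randomness and computing locally leave $\Phi$ unchanged. Publishing a function of $A$ or of $B$ cannot increase it, by the chain rule. Operation 2 does not affect $ABET$. When Alice transmits, Eve's new mode $E'$ is prepared from $A$, so

$$I(A;B|EE'T)\le I(AE';B|ET)=I(A;B|ET).$$

Thus only measurements can increase $\Phi$. A measurement with outcome $Y$ increases it by $I(A;Y|BE)$.

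Suppose that $j$ pulses have been sent, and write $\alpha=(\alpha_1,\dots,\alpha_j)^{\mathsf T}$. We claim that, given $(A,B)$, Bob's remaining modes are in a coherent state of amplitude

$$\sqrt\eta\,S\alpha+c,$$

where the matrix $S$ and the vector $c$ are functions of $B$. Moreover, if $S_1,S_2,\dots$ are the row blocks removed by earlier measurements, padded with zero columns, then

$$S^\dagger S+\sum_iS_i^\dagger S_i=I_j . \tag{23}$$

Both claims follow by induction. A transmission adds a new coordinate and the corresponding unit row. An ancilla adds a zero row. A passive unitary multiplies $S$ on the left, and a displacement changes only $c$. A measurement removes rows. It does not disturb the other modes or Eve's modes, because the state given $(A,B)$ is a product.

Consider the $i$th measurement and condition on $B$. By (23), the at most $k$ nonzero singular values $\sigma_l$ of $S_i$ are at most one. Let $v_l$ be the corresponding right singular vectors. Passive optics on $E$ isolates modes with amplitudes $z_l=\sqrt{1-\eta}\,v_l^\dagger\alpha$. Up to a known unitary and vacuum modes, Bob is measuring modes with amplitudes $\sqrt t\,\sigma_lz_l$.

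Under this conditioning, $I(A;Y|E)=H(Y|E)-H(Y|A)$, so discarding Eve's other modes can only increase it. Proposition 1 therefore applies with

$$\tau^{(i)}=t\,{\rm Tr}\,S_i^\dagger S_i\le kt .$$

Taking the trace of (23) shows that $\sum_i\tau^{(i)}\le nt$ along every history. Summing (5) and averaging over histories gives

$$\Phi\le nt\Big(\frac12+C(kt)^{1/5}\Big).$$

In the LO scheme, (6) gives $\Phi\le nt/2$ instead. Together with (1), these bounds prove (7) and (8). ∎

### E. Proposition 3

Let $X_i$ be the $i$th block of amplitudes, $E_i$ Eve's modes from that block, and $Y$ Bob's outcome. We may condition on any private randomness that Bob uses to choose his POVM. As in Appendix D, the discussion cannot increase $\Phi$ beyond $I(X;Y|E)$. Now

$$\begin{aligned}I(X;Y|E)&=\sum_iI(X_i;Y|X_{<i}E)\\&\le\sum_iI(X_i;YX_{<i}E_{\ne i}|E_i)\\&\le\sum_iI(X_i;YX_{\ne i}|E_i)\\&=\sum_iI(X_i;Y|X_{\ne i}E_i).\end{aligned}\tag{24}$$

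The first inequality uses the chain rule and nonnegativity of conditional mutual information. The second holds because $X_{<i}E_{\ne i}$ can be prepared from $X_{\ne i}$. The last equality uses independence of the blocks.

Given $X_{\ne i}$, Bob's other modes are fixed ancillas. Hence $Y$ is the outcome of a POVM on block $i$, and $X_i$ retains its original distribution. For a block of $k_i\le k$ pulses, (5) applies with $\tau=k_it$. Summing and using (1) proves the upper bound in (9). The lower bound is (4). ∎

### F. Entropy Inequality in (10)

We scale up the amplitudes and compare the growth of the entropy with that of a thermal state. For $r\ge1$, put

$$P_r(z)=\frac{p(z/\sqrt r)}r,\qquad\rho_r=\int P_r(z)|z\rangle\langle z|,\qquad\nu=\frac1{J(P_r)}=\frac r{J(p)} .$$

Fix $r$. By regularity, $\rho_r$ dominates a positive multiple of a thermal state, so its eigenvalues $\mu_j$ are positive. Let $a_{lj}$ be the matrix elements of the annihilation operator in its eigenbasis.

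*1) A Fisher-information bound.* For $0<\theta<1$, let $w_{lj}=\theta\mu_l+(1-\theta)\mu_j$. We claim that

$$J_\theta:=\sum_{l,j}|a_{lj}|^2\frac{(\mu_l-\mu_j)^2}{w_{lj}}\le\frac1{\nu+\theta}. \tag{25}$$

For an operator $O$ with finitely many nonzero entries in this basis, define

$$Z={\rm Tr}\,O^\dagger(\rho_ra-a\rho_r),\qquad U=\int P_r\,|\langle z|O|z\rangle|^2,\qquad V={\rm Tr}\,\rho_rOO^\dagger-U.$$

Using $a|z\rangle=z|z\rangle$ and then integrating by parts, we find

$$Z=\int P_r\,\langle z|(a-z)O^\dagger|z\rangle=-\int(\partial_{\bar z}P_r)\,\langle z|O^\dagger|z\rangle .$$

The vector $(a^\dagger-\bar z)|z\rangle$ has unit norm and is orthogonal to $|z\rangle$. Cauchy–Schwarz applied to the first integral thus gives $|Z|^2\le V$. Applied to the second, it gives $|Z|^2\le U/\nu$. Since ${\rm Tr}\,\rho_rO^\dagger O\ge U$,

$$\sum_{l,j}w_{lj}|O_{lj}|^2=\theta\,{\rm Tr}\,\rho_rOO^\dagger+(1-\theta)\,{\rm Tr}\,\rho_rO^\dagger O\ge U+\theta V\ge(\nu+\theta)|Z|^2.$$

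Choose $O_{lj}=(\mu_l-\mu_j)a_{lj}/w_{lj}$ on a finite set of index pairs, and zero elsewhere. Both $Z$ and the left side then equal the corresponding partial sum of $J_\theta$. This proves (25).

*2) Growth of the entropy.* Put $\Psi(r')=-{\rm Tr}\,\rho_{r'}\ln\rho_r$. Then $H(\rho_{r'})\le\Psi(r')$, with equality at $r'=r$. Operator monotonicity of the logarithm gives $\langle z|(-\ln\rho_r)|z\rangle=O(1+|z|^2)$. Regularity then allows us to differentiate

$$\Psi(r')=\int P_{r'}(z)\,\langle z|(-\ln\rho_r)|z\rangle$$

under the integral. Consequently, the lower left derivative of $r\mapsto H(\rho_r)$ is at least $\Psi'(r)$.

Differentiating the coherent states in $\rho_r=\int p(z)|\sqrt rz\rangle\langle\sqrt rz|$ gives

$$r\frac{d\rho_r}{dr}=\frac12(a^\dagger a\rho_r+\rho_ra^\dagger a)-a\rho_ra^\dagger .$$

The diagonal entries of $d\rho_r/dr$ and of $a\rho_ra^\dagger$ are absolutely summable against $-\ln\mu_l$, because $\partial_rP_r$ and $|z|^2P_r$ have Gaussian tails. We may therefore rearrange the series to get

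$$r\Psi'(r)=\sum_{l,j}|a_{lj}|^2\mu_j\ln\frac{\mu_l}{\mu_j}.$$

We have

$$\mu_j\ln\frac{\mu_l}{\mu_j}=\mu_l-\mu_j-\int_0^1\theta\,\frac{(\mu_l-\mu_j)^2}{w_{lj}}\,d\theta,$$

and $\sum_{l,j}|a_{lj}|^2(\mu_l-\mu_j)={\rm Tr}\,\rho_r[a,a^\dagger]=1$. With (25), this yields

$$r\Psi'(r)=1-\int_0^1\theta J_\theta\,d\theta\ge\nu\ln\Big(1+\frac1\nu\Big)=r\frac d{dr}\,g\Big(\frac r{J(p)}\Big).$$

Entropy is continuous on sets of bounded energy [19]. Thus $H(\rho_r)-g(r/J(p))$ is continuous and has nonnegative lower left derivative. It is therefore nondecreasing.

*3) The limit of large $r$.* Wehrl's inequality [23] bounds $H(\rho_r)$ by the differential entropy of the density $\langle z|\rho_r|z\rangle$. Hence

$$H(\rho_r)\le\ln r+h(\tilde p_r),$$

where $\tilde p_r$ is $p$ convolved with the $\mathcal{CN}(0,1/r)$ density. For $r\ge1$, these densities lie between fixed positive multiples of two Gaussian densities, and they converge pointwise to $p$. Dominated convergence gives $h(\tilde p_r)\to h(p)$.

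By (2), $g(r/J(p))-\ln r\to1-\ln J(p)$. The monotonicity from step 2 now gives

$$H(\rho_p)-g(1/J(p))\le h(p)-1+\ln J(p).$$

Another use of (2) turns this into (10). ∎

### G. Proposition 4

The rate (11) equals (3), so it is achievable. By (1) and (24), it remains to bound $I(z;Y|E)$ for a single mode. Here $z\sim\mathcal{CN}(0,N)$ has density $p_0$, Eve holds $|z\rangle$, and Bob measures $|\beta\rangle$ with $\beta=\sqrt t\,z$.

Let $q_y(z)=\langle\beta|M_y|\beta\rangle$. Replacing $Y$ by a uniformly random outcome with vanishing probability changes $I(z;Y|E)$ by a vanishing amount, by Fano's inequality. We may therefore assume that every $q_y$ is bounded below by a positive constant.

Let $|\beta^\perp\rangle=(a^\dagger-\bar\beta)|\beta\rangle$, which is a unit vector. Then $\partial_{\bar z}q_y=\sqrt t\,\langle\beta^\perp|M_y|\beta\rangle$, and Cauchy–Schwarz gives

$$\sum_y\frac{|\partial_{\bar z}q_y|^2}{q_y}\le t\sum_y\langle\beta^\perp|M_y|\beta^\perp\rangle=t. \tag{26}$$

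Put $m_y=\int p_0q_y$. The posterior densities $p_y=p_0q_y/m_y$ are regular. Since $\sum_y\partial_{\bar z}q_y=0$, the cross term in their average Fisher information vanishes. Thus (26) gives

$$\sum_ym_yJ(p_y)=\frac1N+\int p_0\sum_y\frac{|\partial_{\bar z}q_y|^2}{q_y}\le\frac1N+t .$$

Finally, we apply (10) to each $p_y$, use its equality case for $p_0$, and use that $\psi$ is increasing and concave:

$$\begin{aligned}I(z;Y|E)&=I(z;Y)-I(Y;E)\\&=\sum_ym_y\big[H(\rho_{p_y})-h(p_y)\big]-\big[H(\rho_{p_0})-h(p_0)\big]\\&\le\psi\Big(\frac1N+t\Big)-\psi\Big(\frac1N\Big).\end{aligned}$$

With $N=(1-\eta)N_S$, this is (11). ∎

## References

[1] H.-K. Lo, X. Ma, and K. Chen, "Decoy state quantum key distribution," *Phys. Rev. Lett.*, vol. 94, 230504, 2005.

[2] K. Inoue, E. Waks, and Y. Yamamoto, "Differential-phase-shift quantum key distribution using coherent light," *Phys. Rev. A*, vol. 68, 022317, 2003.

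[3] F. Grosshans and P. Grangier, "Continuous variable quantum cryptography using coherent states," *Phys. Rev. Lett.*, vol. 88, 057902, 2002.

[4] C. Weedbrook *et al.*, "Quantum cryptography without switching," *Phys. Rev. Lett.*, vol. 93, 170504, 2004.

[5] M. Takeoka, S. Guha, and M. M. Wilde, "Fundamental rate-loss tradeoff for optical quantum key distribution," *Nat. Commun.*, vol. 5, 5235, 2014.

[6] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, "Fundamental limits of repeaterless quantum communications," *Nat. Commun.*, vol. 8, 15043, 2017.

[7] A. Falco, F. A. Mele, L. Lami, and V. Giovannetti, "Energy-constrained two-way capacities of the pure-loss channel," arXiv:2610.12365, 2026.

[8] S. Pirandola, "Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels," arXiv:2610.06832, 2026.

[9] S. Pirandola *et al.*, "Advances in quantum cryptography," *Adv. Opt. Photon.*, vol. 12, pp. 1012–1236, 2020.

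[10] V. C. Usenko *et al.*, "Continuous-variable quantum communication," arXiv:2501.12801, 2025.

[11] M. N. Notarnicola, M. Jarzyna, S. Olivares, and K. Banaszek, "Optimizing state-discrimination receivers for continuous-variable quantum key distribution over a wiretap channel," arXiv:2306.11493, 2023.

[12] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, pp. 733–742, 1993.

[13] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography. I. Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, pp. 1121–1132, 1993.

[14] M. Christandl, A. Ekert, M. Horodecki, P. Horodecki, J. Oppenheim, and R. Renner, "Unifying classical and quantum key distillation," in *Proc. Theory of Cryptography Conf.*, 2007.

[15] D. Braess and T. Sauer, "Bernstein polynomials and learning theory," *J. Approx. Theory*, vol. 128, pp. 187–206, 2004.

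[16] R. König and G. Smith, "The entropy power inequality for quantum systems," *IEEE Trans. Inf. Theory*, vol. 60, pp. 1536–1548, 2014.

[17] G. De Palma, "The Wehrl entropy has Gaussian optimizers," arXiv:1703.02552, 2017.

[18] H. P. Yuen and M. Lax, "Multiple-parameter quantum estimation and measurement of nonselfadjoint observables," *IEEE Trans. Inf. Theory*, vol. 19, pp. 740–750, 1973.

[19] A. Winter, "Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints," *Commun. Math. Phys.*, vol. 347, pp. 291–313, 2016.

[20] I. Devetak and A. Winter, "Distillation of secret key and entanglement from quantum states," *Proc. R. Soc. A*, vol. 461, pp. 207–235, 2005.

[21] M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, "Overcoming the rate–distance limit of quantum key distribution without quantum repeaters," *Nature*, vol. 557, pp. 400–403, 2018.

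[22] S. Pirandola, "End-to-end capacities of a quantum communication network," *Commun. Phys.*, vol. 2, 51, 2019.

[23] A. Wehrl, "On the relation between classical and quantum-mechanical entropy," *Rep. Math. Phys.*, vol. 16, pp. 353–358, 1979.
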